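\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\mtx}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smtx}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Proposition}[Th]{Proposition}
\newtheorem{Definition}[Th]{Definition}
\newtheorem{Fact}[Th]{Fact}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Example}[Th]{Example}

\begin{document}

\title{On Eichler orders and modular lifts with large $\mu$-invariant}
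\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ray and Sujatha showed that, under mild conditions, a reducible mod-$p$ Galois representation has modular lifts over the Witt vectors whose Selmer groups have arbitrarily large $\mu$-invariant. We give a short proof of their theorem. The lift is built inside the unit group of an Eichler order, so that it is reducible modulo a prescribed power of $p$ by construction. The module governing this lifting problem is not the adjoint representation, and Ramakrishna's original method applies to it directly. Neither the lifting results of Hamblen and Ramakrishna nor the doubling argument behind them is needed.
\end{abstract}

\maketitle

\section{Introduction}

The Iwasawa $\mu$-invariant of an ordinary Galois representation depends on the choice of a stable lattice, and it can be positive when the reduction of that lattice is reducible. The first examples were elliptic curves found by Mazur \cite[section 10]{mazur}. Greenberg \cite[Proposition 5.7]{greenberg} traced the phenomenon to cyclic Galois submodules which are odd and ramified at $p$: one of order $p^n$ forces $\mu\geq n$. Bella\"iche and Pollack \cite{BP} showed that $\mu$ is unbounded along certain Hida families which meet an Eisenstein family. Ray and Sujatha proved that it is unbounded even when the weight and the residual representation, including its extension class, are held fixed.

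Let $\F$ be a finite field of characteristic $p$ and $W$ its ring of Witt vectors. Write $\chi$ for the $p$-adic cyclotomic character and $\bar\chi$ for its reduction. Selmer groups are taken over any admissible pro-$p$, $p$-adic Lie extension of $\Q$, with the conventions of \cite{RS}, which are recalled in section \ref{s2}.

\begin{Th}[{\cite[Theorem 1.1]{RS}}]\label{main}
Let $\bar\rho=\smtx{\varphi}{\beta}{0}{1}:\G_\Q\to\op{GL}_2(\F)$ be a Galois representation such that
\begin{enumerate}
\item $p\geq5$ and $\varphi$ is odd,
\item $\bar\rho$ is indecomposable,
\item $\varphi^2\neq1$, $\varphi\neq\bar\chi^{-1}$, the restriction of $\varphi$ to $\G_{\Q_p}$ is neither $1$ nor $\bar\chi$, and the values of $\varphi$ span $\F$ over $\F_p$.
\end{enumerate}
Let $N\geq0$ and $k>0$ be integers with $k\equiv2\pmod{p^N(p-1)}$. Then there is a representation $\rho_T:\G_\Q\to\op{GL}_2(W)$ such that
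\begin{enumerate}[(i)]
\item $\rho_T$ reduces to $\bar\rho$,
\item $\rho_T$ is the action on a residually aligned lattice $T$ in the Galois representation of a $p$-ordinary Hecke eigencuspform of weight $k$,
\item the $p$-primary Selmer group of $\rho_T$ has $\mu\geq N$.
\end{enumerate}
\end{Th}

In this article we give a simpler proof, which in fact yields $\mu\geq N+1$. As in \cite{RS}, modularity is supplied by the theorem of Skinner and Wiles \cite{SW}, and the main task is to construct an irreducible ordinary lift which is upper triangular modulo a high power of $p$. The only global tools in our construction are Poitou--Tate duality and the Chebotarev density theorem.

Let us recall where the difficulty lies. Ramakrishna's method \cite{Ram99,Ram02} annihilates a Selmer group of $\op{Ad}^0\bar\rho$ by allowing Steinberg ramification at primes $q\not\equiv1\pmod p$. Such a prime tests only the diagonal part of a cocycle. For our $\bar\rho$ the socle of $\op{Ad}^0\bar\rho$ is a nilpotent line, and classes with values in this line escape the test. Hamblen and Ramakrishna \cite{HR} overcame this with local conditions which are not representable and behave well only from level $p^3$ on, together with the doubling argument of Khare, Larsen and Ramakrishna \cite{KLR}. The proof in \cite{RS} first annihilates the Tate--Shafarevich groups of six modules and builds a reducible lift modulo $p^N$. It then adapts the constructions of \cite{HR}, using four kinds of non-representable conditions. The same methods underlie the work of Ghate and Ray \cite{GR}, and they have been greatly generalized by Fakhruddin, Khare and Patrikis \cite{FKP}. Luo \cite{Luo} has recently shown that every mod-$p$ representation of a global Galois group has a finitely ramified lift, though in general it is neither geometric nor defined over $W$. We have not been able to consult the preprint \cite{NP} on lifts of mod-$p^n$ representations.

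Our approach is to change the module. Put $n=N+1$. We look for a lift with values in the units of the Eichler order $R$, and filter $R$ by the ideals $p^mJ$, where
\begin{equation}\label{order}
R=\mtx{W}{W}{p^nW}{W},\qquad J=\mtx{p^nW}{W}{p^nW}{p^nW}.
\end{equation}
Such a lift is automatically upper triangular modulo $p^n$. A lift to $R/pJ$ is given by a single cocycle, however large $n$ is. All later steps are governed by the trace zero part $M$ of $J/pJ$. For a suitable first lift, \emph{the socle of $M$ is the diagonal line}, which is exactly what Ramakrishna's primes detect. His argument then goes through with primes whose Frobenius is a complex conjugation. Every local condition simply asks for a triangular representation with a restriction on its diagonal.

Several ingredients are borrowed. The final lifting argument is Ramakrishna's, in the form given by Taylor \cite{taylor}, and Steinberg primes with Frobenius a complex conjugation were used by Thorne \cite{thorne}. The order $R$ is a generalized matrix algebra in the sense of \cite{BC}, and our first lift resembles the first order deformations studied by Wake and Wang-Erickson \cite{WWE}. In constructing it, we meet prescribed local conditions by adding one prime, as is done in \cite{KLR}. We then correct the behaviour at that prime by a Dirichlet character, as in the Scholz--Reichardt theorem \cite[Chapter 2]{serre}, and this takes the place of doubling. The bound on $\mu$ is Greenberg's argument, which was extended to $p$-adic Lie extensions in \cite[Theorem 3.5]{RS}.

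Section \ref{s2} fixes notation and states the results that we quote. The bound on $\mu$ is proved in section \ref{s3}. The lifting problem is set up in section \ref{s4} and solved in section \ref{s5}, which ends with the proof of Theorem \ref{main}. Section \ref{s6} contains an example.

\section{Preliminaries}\label{s2}

The prime $p$ is odd, all homomorphisms and cocycles are continuous, and $c\in\G_\Q$ is a complex conjugation. For a prime $v$, let $\G_v$ be a decomposition group, $\op{I}_v$ its inertia group and $\sigma_v$ a Frobenius element. When $v$ is produced by the Chebotarev theorem, we choose $\G_v$ so that $\sigma_v$ has the specified image. For a finite set of primes $\Sigma$, let $\Q_\Sigma$ be the maximal extension of $\Q$ unramified outside $\Sigma\cup\{\infty\}$, with Galois group $\G_{\Q,\Sigma}$.

Fix an admissible extension $\Q_\infty/\Q$. Thus $\Q_\infty$ contains the cyclotomic $\Z_p$-extension, only finitely many primes ramify in it, and $\G=\op{Gal}(\Q_\infty/\Q)$ is a torsion-free pro-$p$, $p$-adic Lie group. The $\mu$-invariant of a finitely generated torsion $W[[\G]]$-module $Y$ is
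\[\mu(Y)=\sum_{i\geq0}\op{rank}_{\F[[\G]]}\bigl(p^iY[p^\infty]/p^{i+1}Y[p^\infty]\bigr).\]
It is zero when $Y$ is finite, because $\G$ is infinite. For a discrete module $D$, we write $\mu(D)$ for the $\mu$-invariant of the Pontryagin dual.

\begin{Fact}[{\cite[Corollary 1.7, Proposition 1.8]{howson}}]\label{mufact}
The invariant $\mu$ is additive in short exact sequences of cofinitely generated cotorsion modules. If $D$ is cofinitely generated and killed by a power of $p$, then
\[\mu(D)=\sum_i(-1)^i\op{length}_WH^i(\G,D).\]
\end{Fact}

The reference treats $W=\Z_p$, and the general case follows by restriction of scalars.

Let $T\simeq W^2$ be a stable lattice in the Galois representation of a $p$-ordinary eigencuspform of weight at least $2$. Let $T^+\subset T$ be the unique $\G_p$-stable direct summand of rank one with $T/T^+$ unramified. One calls $T$ \emph{residually aligned} if $T^+/p$ is $\G_\Q$-stable and $c$ acts on it by $-1$. Put $A=T\otimes\Q_p/\Z_p$ and $A^+=T^+\otimes\Q_p/\Z_p$, and let $\Sigma$ contain $p$ and the primes which ramify in $T$ or $\Q_\infty$. The Selmer group $\op{Sel}(A/\Q_\infty)$ consists of the classes in $H^1(\Q_\Sigma/\Q_\infty,A)$ which vanish in $H^1(\op{I}_w,A)$ for all primes $w\nmid p$ of $\Q_\infty$, and in $H^1(\op{I}_w,A/A^+)$ for all $w\mid p$. Statements about its $\mu$-invariant are made under the standing assumption of \cite[Hypothesis 2.3]{RS} that it is cotorsion, which is what makes the invariant defined.

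We use local Tate duality and the Euler characteristic formulas without comment. Let $X$ be a finite $\F[\G_{\Q,\Sigma}]$-module, with $p\in\Sigma$, and put $X^*=\op{Hom}_\F(X,\F(\bar\chi))$. Given subspaces $\cN_v\subseteq H^1(\G_v,X)$ for $v\in\Sigma$, let $H^1_{\cN}(\G_{\Q,\Sigma},X)$ be the group of global classes whose restrictions lie in them. The annihilators $\cN_v^\perp$ for the local pairings $\langle\,,\rangle_v$ define the dual Selmer group $H^1_{\cN^\perp}(\G_{\Q,\Sigma},X^*)$. We write $h^i$ for $\dim_\F H^i$.

\begin{Fact}[{\cite[8.6.7, 8.6.10, 8.7.9]{NSW}}]\label{PT}
\leavevmode
\begin{enumerate}
\item The image of $H^1(\G_{\Q,\Sigma},X)$ in $\bigoplus_{v\in\Sigma}H^1(\G_v,X)/\cN_v$ is the annihilator of the dual Selmer group under $\sum_v\langle\,,\rangle_v$.
\item If the dual Selmer group is zero, then $H^2(\G_{\Q,\Sigma},X)$ injects into $\bigoplus_{v\in\Sigma}H^2(\G_v,X)$.
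\item The difference $h^1_\cN(\G_{\Q,\Sigma},X)-h^1_{\cN^\perp}(\G_{\Q,\Sigma},X^*)$ is equal to
\[h^0(\G_\Q,X)-h^0(\G_\Q,X^*)-\dim X^{c=1}+\sum_{v\in\Sigma}\bigl(\dim\cN_v-h^0(\G_v,X)\bigr).\]
\end{enumerate}
\end{Fact}

\begin{Fact}[{\cite[Introduction]{SW}}]\label{modular}
Let $\rho:\G_\Q\to\op{GL}_2(W)$ be odd, finitely ramified, and irreducible over $W[1/p]$. Suppose that its reduction has semisimplification $\varphi\oplus1$ with $\varphi|_{\G_p}\neq1$, that $\rho|_{\op{I}_p}\simeq\smtx{*}{*}{0}{1}$, and that $\chi^{1-k}\det\rho$ has finite order for an integer $k\geq2$. Then $\rho$ arises from a cuspidal newform of weight $k$.
\end{Fact}

This newform is $p$-ordinary by local-global compatibility at $p$ \cite{saito}, since $\rho|_{\G_p}$ has an unramified quotient.

\section{A lower bound for the $\mu$-invariant}\label{s3}

\begin{Th}\label{mubound}
If $T^+/p^n$ is $\G_\Q$-stable and $c$ acts on it by $-1$, then $\mu(\op{Sel}(A/\Q_\infty))\geq n$.
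\end{Th}

\begin{proof}
Put $C=A^+[p^n]$ and $D^j=H^j(\Q_\Sigma/\Q_\infty,C)$, and consider the spectral sequence $H^i(\G,D^j)\Rightarrow H^{i+j}(\G_{\Q,\Sigma},C)$. The $D^j$ vanish for $j>2$, and they are cofinitely generated by Nakayama's lemma and induction on $j$. Fact \ref{mufact} and the global Euler characteristic formula give
\[\mu(D^0)-\mu(D^1)+\mu(D^2)=\sum_j(-1)^j\op{length}_WH^j(\G_{\Q,\Sigma},C)=-n.\]
Hence $\mu(D^1)\geq n$.

Let $v\in\Sigma\setminus\{p\}$, and let $\Delta\subseteq\G$ be the decomposition group of a prime $w\mid v$. Restriction to the primes above $v$ maps $D^1$ to the module coinduced from the $\Delta$-module $H^1(\Q_{\infty,w},C)$. The latter is finite, since over every finite extension of $\Q_v$ the first cohomology of $C$ has order at most $|C|^2$. The group $\Delta$ is infinite, as $\Q_\infty$ contains the cyclotomic $\Z_p$-extension. By Shapiro's lemma and Fact \ref{mufact} for $\G$ and for $\Delta$, the coinduced module has $\mu=0$.

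It follows that the submodule $D\subseteq D^1$ of classes which are trivial above $\Sigma\setminus\{p\}$ has $\mu(D)\geq n$. Since $C\subset A^+$, the image of $D$ in $H^1(\Q_\Sigma/\Q_\infty,A)$ lies in the Selmer group. The kernel of this map is a subquotient of $A/C$ killed by $p^n$, so it is finite. The result follows by additivity.
\end{proof}

\section{Lifting to an Eichler order}\label{s4}

From now on $\bar\rho$, $N$ and $k$ are as in Theorem \ref{main}, and $n=N+1$. Choose the basis so that $\beta(c)=0$. Let $S$ consist of $p$ and the primes at which $\bar\rho$ ramifies. Let $\psi$ be the product of $\chi^{k-1}$ and the Teichm\"uller lift of $\varphi\bar\chi^{-1}$, so that $\psi$ lifts $\varphi$. Let $R$ and $J$ be as in \eqref{order}.

\begin{Th}\label{lift}
There is a finitely ramified lift $\rho:\G_\Q\to R^\times$ of $\bar\rho$ such that
\begin{enumerate}
\item $\det\rho=\psi$ and $\rho\equiv\smtx{\psi}{*}{0}{1}\pmod{p^n}$,
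\item $\rho$ is irreducible over $W[1/p]$,
\item $\rho|_{\G_p}$ is $R^\times$-conjugate to $\smtx{\psi\theta^{-1}}{*}{0}{\theta}$ with $\theta$ unramified.
\end{enumerate}
\end{Th}

The proof is given in section \ref{s5}. Here we describe the lifting problem and its local conditions.

We have $J=\Pi R=R\Pi$ for $\Pi=\smtx{0}{1}{p^n}{0}$, so $J$ is a two-sided ideal. For $m\geq1$, put $\cG_m=(R/p^mJ)^\times$. An element of $\cG_m$ is a matrix
\[u=\mtx{a}{b}{p^nb'}{d},\qquad a,d\in(W/p^{m+n})^\times,\quad b,b'\in W/p^m,\]
and its determinant is defined modulo $p^{m+n}$. \emph{All lifts to $\cG_m$ are required to have determinant $\psi$.} Let $M\subset J/pJ$ be the $\F$-subspace with basis
\[E=\mtx{0}{1}{0}{0},\qquad H=\mtx{p^n}{0}{0}{-p^n},\qquad F=\mtx{0}{0}{p^n}{0}.\]
The map $X\mapsto1+p^mX$ identifies $M$ with the group of elements of determinant one in the kernel of $\cG_{m+1}\to\cG_m$. The conjugation action of $R^\times$ on $M$ factors through $\cG_1$, and multiplying out gives
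\begin{equation}\label{action}
u\cdot H=H,\qquad u\cdot E=\frac adE-\frac{b'}dH,\qquad u\cdot F=\frac daF+\frac baH.
\end{equation}
As usual, the obstruction to lifting a homomorphism from $\cG_m$ to $\cG_{m+1}$ lies in $H^2$ with coefficients in $M$. If $\varrho$ is one lift, the others are the twists $(1+p^mz)\varrho$ by cocycles $z$ with values in $M$.

The plane $V=\F H\oplus\F F$ is stable, and the action on it does not involve $b'$. It is therefore a $\G_\Q$-module before any lift is chosen, with matrix $\varphi^{-1}\bar\rho$ in the basis $H,F$.

\begin{Lemma}\label{first}
Let $\kappa=\alpha H+\gamma F$ be a cocycle on $\G_\Q$ or $\G_v$ with values in $V$. Then
\[\varrho_\kappa=\mtx{\psi(1+p^n\alpha)}{\beta}{p^n\psi\gamma}{1+p^n(\beta\gamma-\alpha)}\]
is a lift of $\bar\rho$ to $\cG_1$. Cohomologous cocycles give $R^\times$-conjugate lifts.
\end{Lemma}

\begin{proof}
An element of $\cG_1$ is determined by its reduction modulo $p$, its determinant and its first column. For $\varrho_\kappa$ these are $\bar\rho$, $\psi$ and $\psi(e_1+p^n\kappa)$, where $e_1$ is the first basis vector and $\kappa$ is read as the column with entries $\alpha,\gamma$. The first column of $\varrho_\kappa(g)\varrho_\kappa(g')$ is
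\[\psi(gg')\bigl(e_1+p^n(\kappa(g)+g\cdot\kappa(g'))\bigr),\]
so $\varrho_\kappa$ is a homomorphism. Likewise, if $u\equiv1\pmod p$ has first column $e_1+p^nx$, then $u^{-1}\varrho_\kappa u$ is the lift attached to $g\mapsto\kappa(g)+g\cdot x-x$.
\end{proof}

Let $\langle\chi\rangle$ be the projection of $\chi$ to $1+p\Z_p$. Note that $k$ is even.

\begin{Definition}\label{types}
Each prime $v$ at which we allow ramification will be given one of the following three \emph{types}. A homomorphism $\G_v\to\cG_m$ is \emph{standard} if it is triangular with diagonal $(\psi\theta^{-1},\theta)$ as indicated.
\begin{center}
\begin{tabular}{c|l|l|l}
type & allowed when & shape & $\theta$\\ \hline
$0$ & $\varphi\neq1,\bar\chi$ on $\G_v$ & upper & unramified, $\equiv1\bmod p$\\
$+$ & $\varphi=\bar\chi$ on $\G_v$, $v\neq p$ & upper & $\langle\chi\rangle^{k/2-1}$\\
$-$ & $\varphi=\bar\chi$ on $\G_v$, $v\equiv\pm1\bmod p$ & lower & $\langle\chi\rangle^{k/2}$
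\end{tabular}
\end{center}
A lift $\rho_1:\G_\Q\to\cG_1$ of $\bar\rho$ is \emph{good at $v$} if $\G_v$ acts nontrivially on $M$ through $\rho_1$, and $u_v^{-1}\rho_1u_v$ is standard on $\G_v$ for some $u_v\in R^\times$. In this case we fix $u_v$ and make two definitions.
\begin{itemize}
\item $\cC_v$ is the set of lifts $\varrho:\G_v\to\cG_m$ of $\rho_1|_{\G_v}$, for $m\geq1$, such that $u^{-1}\varrho u$ is standard for some $u\in u_v+pJ$.
\item $\cN_v\subseteq H^1(\G_v,M)$ is the image of $H^1(\G_v,u_v\cdot\F E)$ in type $+$, of $H^1(\G_v,u_v\cdot\F F)$ in type $-$, and of $H^1(\G_v,u_v\cdot\F E)\oplus H^1_{\op{nr}}(\G_v,\F H)$ in type $0$.
\end{itemize}
\end{Definition}

In type $\pm$ we have $\psi=\chi^{k-1}$ on $\G_v$, and so $\psi\theta^{-2}=\chi^{\pm1}$. These are the usual Steinberg conditions.

\begin{Lemma}\label{local}
Suppose that $\rho_1$ is good at $v$, and let $m\geq1$.
\begin{enumerate}
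\item Every member of $\cC_v$ with values in $\cG_m$ lifts to a member with values in $\cG_{m+1}$. Twisting the latter by a cocycle whose class is in $\cN_v$ gives another member.
\item $\dim\cN_v-h^0(\G_v,M)$ is $1$ if $v=p$, and $0$ otherwise.
\item Suppose that $\varphi|_{\G_v}\neq1$, and that $\nu:\G_v\to\F$ is a homomorphism with $\nu H\in\cN_v$. Then $\nu$ is unramified in type $0$, and $\nu=0$ in type $\pm$.
\end{enumerate}
\end{Lemma}

\begin{proof}
After conjugating, we may take $u_v=1$. Conjugation by $\Pi$ exchanges the two diagonal entries, and also $E$ and $F$, so the proof for type $-$ is the same as for type $+$. We treat types $0$ and $+$.

(1) Lift $\theta$ to an unramified character with values in $W^\times$, taking the prescribed one in type $+$. What remains to be lifted is a cocycle with values in $(W/p^m)(\psi\theta^{-2})$. In type $0$ the obstruction lies in $H^2(\G_v,\F(\varphi))=0$. In type $+$ there is no obstruction, since $H^1(\G_v,(W/p^m)(\chi))=\Q_v^\times\otimes W/p^m$ by Kummer theory. Twisting by a cocycle with values in $\F E$, or in type $0$ by an unramified one with values in $\F H$, preserves the standard form. Twisting by a coboundary is conjugation by an element of $1+p^mJ$.

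(2) By \eqref{action}, $M=\F E\oplus V$ as a $\G_v$-module, with $\F E\simeq\F(\varphi)$. If $\G_v$ acted trivially on $V$ it would do so on $M$. Hence $h^0(\G_v,M)=h^0(\G_v,\F E)+1$. On the other hand,
\[h^1(\G_v,\F E)=h^0(\G_v,\F E)+h^2(\G_v,\F E)+\begin{cases}1&v=p,\\0&v\neq p.\end{cases}\]
In type $+$ the term $h^2$ is $1$. In type $0$ it is $0$, and the unramified classes in $H^1(\G_v,\F H)$ supply the missing dimension, because $H^1(\G_v,\F H)\to H^1(\G_v,V)$ is injective when $\varphi|_{\G_v}\neq1$. This injectivity and the decomposition of $M$ also give (3).
\end{proof}

Let $K_0=\Q(\varphi,\mu_{p^{n+1}})$ and $K=K_0(\bar\rho)$. Since $K_0/\Q$ is abelian, $H^1(\op{Gal}(K_0/\Q),\F(\omega))$ vanishes for every character $\omega\neq1$ of $\op{Gal}(K_0/\Q)$. For such $\omega$, restriction is therefore an injection
\begin{equation}\label{res}
H^1(\G_\Q,\F(\omega))\hookrightarrow\op{Hom}_{\G_\Q}(\G_{K_0},\F(\omega)).
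\end{equation}
The values of each of $\varphi$, $\varphi^{-1}$ and $\varphi\bar\chi$ span $\F$ over $\F_p$. In particular $\F(\varphi)$ and $\F(\varphi^{-1})$ are simple $\F_p[\G_\Q]$-modules. As $\bar\rho$ is indecomposable, \eqref{res} shows that $\beta$ induces an isomorphism $\op{Gal}(K/K_0)\simeq\F(\varphi)$.

\begin{Lemma}\label{dualres}
Let $K'\supseteq K_0$ be a finite Galois extension of $\Q$ such that $\op{Gal}(K'/K_0)$ has a $\G_\Q$-stable filtration with quotients among $\F_p$ and $\F(\varphi^{\pm1})$. Let $X$ be a finite $\F[\op{Gal}(K'/\Q)]$-module with composition factors among $\F$ and $\F(\varphi^{\pm1})$. Then $H^0(\G_\Q,X^*)=0$, and no nonzero class in $H^1(\G_\Q,X^*)$ vanishes on $\G_{K'}$.
\end{Lemma}

\begin{proof}
The composition factors of $X^*$ are of the form $\F(\omega)$ with $\omega\in\{\bar\chi,\varphi\bar\chi,\varphi^{-1}\bar\chi\}$. These characters are nontrivial, as $\varphi\neq\bar\chi^{\pm1}$. By d\'evissage it remains to show that $H^1(\op{Gal}(K'/\Q),\F(\omega))=0$. By \eqref{res}, it is enough that there be no nonzero equivariant map from $\F_p$ or $\F(\varphi^{\pm1})$ to $\F(\omega)$. For $\F_p$ this is clear. For $\F(\varphi^{\pm1})$ it follows from $\varphi^{\pm1}\neq\bar\chi$ when $\omega=\bar\chi$, and from the action of $c$ in the other two cases, where $\omega$ is even.
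\end{proof}

\section{Construction of the modular lift}\label{s5}

We begin with the lift to $\cG_1$. Four auxiliary primes are used. The primes $q_3$ and $q_4$ produce the cocycle, while $q_1$ and $q_2$ serve in Lemma \ref{detect} to exclude Selmer classes which the Chebotarev theorem could not detect.

\begin{Proposition}\label{start}
There are a set $\Sigma_0=S\cup\{q_1,q_2,q_3,q_4\}$, a type for each of its primes, and a cocycle $\kappa=\alpha H+\gamma F:\G_{\Q,\Sigma_0}\to V$ with $\kappa(c)=0$, such that $\rho_1=\varrho_\kappa$ is good at every prime of $\Sigma_0$ and the following hold.
\begin{enumerate}
\item The class of $\kappa$ is trivial at $p$, and its image in $H^1(\G_{q_1},M)$ is not in $\cN_{q_1}$.
\item The prime $q_2$ has type $+$, and some $s\in\G_{q_2}\cap\G_{K_0}$ has $\beta(s)\neq0$ and $\gamma(s)=0$.
\item The prime $q_3$ has type $-$, and some $t\in\G_{q_3}\cap\G_K$ has $\gamma(t)=1$.
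\end{enumerate}
\end{Proposition}

\begin{proof}
Each new prime is chosen outside $S$ and distinct from the earlier ones.

\emph{Step 1: local cocycles.} Give $v\in S$ type $+$ if $\varphi=\bar\chi$ on $\G_v$, and type $0$ otherwise. This is allowed. Indeed, $p$ has type $0$ by hypothesis. If $v\neq p$ and $\varphi|_{\G_v}=1$, then $\beta|_{\G_v}$ is a ramified homomorphism, so $v\equiv1\pmod p$ and $v$ has type $+$.

Choose $q_1$ congruent to $-1$ modulo the conductor of $\varphi$ and to $-1-p^n$ modulo $p^{n+1}$. These congruences are compatible because $\varphi$ is tame at $p$. Both types $\pm$ are allowed at $q_1$. Since $p$ does not divide both $k/2-1$ and $k/2$, we may choose the type so that $\theta\not\equiv1\pmod{p^{n+1}}$. Next choose $q_2$ to split completely in $K_0$ but not in $K$, give it type $+$, and put $s=\sigma_{q_2}$.

For $v\in S'=S\cup\{q_1,q_2\}$, define a homomorphism $\alpha_v:\G_v\to\F$ as follows. In type $0$, put $\alpha_v=0$ and $\theta=1$. In type $\pm$ we have $\theta\equiv1\pmod{p^n}$, by the congruence on $k$ or that on $q_1$, and we write $\theta\equiv1-p^n\alpha_v\pmod{p^{n+1}}$. For $\kappa_v=\alpha_vH$ we get
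\[\varrho_{\kappa_v}=\mtx{\psi\theta^{-1}}{\beta}{0}{\theta}.\]
This is standard in types $0$ and $+$. At $q_1$ it is unramified with $\varphi(\sigma_{q_1})=-1$, so it is conjugate to its diagonal part, which is standard for the chosen type.

Choose $q_3$ to split completely in $K(v^{1/p}:v\in S')$, and give it type $-$. Let $\delta:\G_\Q\to\F_p$ be a surjective character of conductor $q_3$. It vanishes on $\G_v$ for each $v\in S'$, since $v$ is a $p$-th power modulo $q_3$. Put $\kappa_{q_3}=\delta F$, and fix $t\in\op{I}_{q_3}$ with $\delta(t)=1$.

\emph{Step 2: a global cocycle.} Put $S''=S'\cup\{q_3\}$, $K'=K(\delta)$ and $\mathcal H=H^1(\G_{\Q,S''},V^*)$. We claim that every linear form on $\mathcal H$ is equal to
\[\lambda_g:\xi\mapsto\xi(g)(F)\]
for some $g\in\G_{K'}$. These forms make up an additive group. Let $F^*\in V^*$ take $H$ to $0$ and $F$ to $1$. The line $\F F^*$ is the fixed space of $c$, and $\G_\Q$ acts on it by $\varphi\bar\chi$. For $g'=gcgc^{-1}$ we have $\xi(g')=(1+c)\xi(g)=2\lambda_g(\xi)F^*$. Hence
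\[\lambda_{xg'x^{-1}}=2(\varphi\bar\chi)(x)\,\lambda_g\qquad(x\in\G_\Q),\]
and the $\lambda_g$ form an $\F$-subspace. Suppose that they all kill $\xi$. Then the annihilator of $\xi(\G_{K'})$ is a submodule of $V$ containing $F$, so it is all of $V$. By Lemma \ref{dualres}, $\xi=0$. This proves the claim.

The element $tc$ acts on $V^*$ as $c$ does, so $\xi(tc)(F)$ depends only on the class of $\xi$. By the claim, there is $g\in\G_{K'}$ with
\[\xi(gtc)(F)=\lambda_g(\xi)+\xi(tc)(F)=\sum_{v\in S''}\langle\kappa_v,\xi\rangle_v\qquad\text{for all }\xi\in\mathcal H.\]
Choose $q_4$ with Frobenius $gtc$ in the finite extension of $K'$ cut out by $\mathcal H$, and give it type $-$. The sum above then vanishes whenever $\xi$ is trivial at $q_4$. Apply Fact \ref{PT}(1) to $V$, with the zero subspace at each $v\in S''$ and the whole space at $q_4$. It gives a cocycle $\kappa=\alpha H+\gamma F$ on $\G_{\Q,\Sigma_0}$ whose restriction to $\G_v$ is cohomologous to $\kappa_v$ for all $v\in S''$.

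\emph{Step 3: the correction at $q_4$.} Since $\sigma_{q_4}$ acts on $K$ as $c$, we have $q_4\equiv-1\pmod{p^{n+1}}$ and $\beta|_{\G_{q_4}}=0$. So $\alpha|_{\G_{q_4}}$ is a homomorphism, and it is unramified because $q_4\not\equiv1\pmod p$. As $\delta(\sigma_{q_4})=1$, replacing $\kappa$ by $\kappa-y\delta H$ for a suitable $y\in\F$ makes $\alpha$ vanish on $\G_{q_4}$. Now $\varrho_\kappa$ is lower triangular on $\G_{q_4}$ with diagonal $(\psi,1)$, and so is standard.

The correction changes nothing at the primes of $S'$. On $\G_{q_3}$, which acts trivially on $V$, we now have
\[\varrho_\kappa=1+\delta\,(F-yH)=u(1+\delta F)u^{-1},\qquad u=\mtx{1}{-y}{0}{1},\]
by \eqref{action}, and $1+\delta F$ is standard. Finally, subtract a coboundary to arrange that $\kappa(c)=0$.

By Lemma \ref{first}, $\rho_1$ is conjugate to a standard homomorphism at each $v\in\Sigma_0$. The action of $\G_v$ on $M$ is nontrivial, because $\gamma(t)=1$ if $v=q_3$ and $\bar\rho|_{\G_v}\neq1$ otherwise. Assertion (1) follows from $\kappa_p=0$, $\alpha_{q_1}\neq0$ and Lemma \ref{local}(3). Assertions (2) and (3) hold by construction, as $\gamma|_{\G_{K_0}}$ is unaffected by coboundaries.
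\end{proof}

Fix these data, and let $\G_\Q$ act on $M$ through $\rho_1$. Note that $\rho_1(c)=\op{diag}(-1,1)$. Let $L$ be the extension of $K$ cut out by $\kappa$, so that $\rho_1$ factors through $\op{Gal}(L/\Q)$.

\begin{Lemma}\label{structure}
\leavevmode
\begin{enumerate}
\item Every nonzero $\F[\G_\Q]$-submodule of $M$ contains $H$.
\item $\op{Gal}(L/K)\simeq V$, and the $\G_\Q$-conjugates of $s$ and $t$ generate $\op{Gal}(L/K_0)$.
\item A homomorphism $\op{Gal}(L/\Q)\to\F$ which is unramified at $p$ is zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{action}, $t-1$ kills $V$ and sends $E$ to $-H$, while $s-1$ kills $H$ and sends $F$ to $\beta(s)H$. This gives (1).

The $\F_p[\G_\Q]$-module generated by $\kappa(t)$ contains $(g-1)\kappa(t)=\beta(g)H$ for all $g\in\G_{K_0}$, and it maps onto the simple module $V/\F H$. It is therefore $V$. So $\kappa$ identifies $\op{Gal}(L/K)$ with $V$, and the conjugates of $t$ generate this group. The conjugates of $s$ generate the simple module $\op{Gal}(K/K_0)$, and (2) follows.

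Neither $V$ nor $\F(\varphi)$ has a nonzero quotient with trivial action. A homomorphism as in (3) thus factors through $\op{Gal}(K_0/\Q)$, whose Sylow $p$-subgroup lies in the inertia group at $p$.
\end{proof}

In the next two proofs, $\Sigma$ is a finite set containing $\Sigma_0$, with a type at each additional prime, such that $\rho_1$ is good at every prime of $\Sigma$.

\begin{Lemma}\label{detect}
If $H^1_{\cN^\perp}(\G_{\Q,\Sigma},M^*)\neq0$, then some class in $H^1_\cN(\G_{\Q,\Sigma},M)$ does not vanish on $\G_L$.
\end{Lemma}

\begin{proof}
We have $M^{\G_\Q}=M^{c=1}=\F H$. By Lemmas \ref{local}(2) and \ref{dualres}, the difference in Fact \ref{PT}(3) is $1-0-1+1=1$. So the Selmer group has dimension at least $2$.

Let a bar denote the image in $M/\F H\simeq\F(\varphi)\oplus\F(\varphi^{-1})$. For a Selmer class $z$, the restriction of $\bar z$ to $\G_{K_0}$ is an equivariant homomorphism. The conditions at $q_2$ and $q_3$ give $\bar z(s)\in\F\bar E$ and $\bar z(t)\in\F\bar F$. We may thus choose $z\neq0$ with $\bar z(s)=0$. Write $\bar z(t)=y\bar F$.

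Suppose that $z$ vanishes on $\G_L$. Then $\bar z-y\bar\kappa$ kills $\G_L$, $s$ and $t$, and hence all of $\G_{K_0}$ by Lemma \ref{structure}(2). By \eqref{res} its class is zero. Therefore $z=y\kappa+\nu H$ in cohomology, for a homomorphism $\nu:\op{Gal}(L/\Q)\to\F$. Since $\kappa$ is trivial at $p$, Lemma \ref{local}(3) shows that $\nu$ is unramified at $p$, and so $\nu=0$ by Lemma \ref{structure}(3). Since $\kappa$ violates the condition at $q_1$, also $y=0$. This contradicts $z\neq0$.
\end{proof}

\begin{Proposition}\label{kill}
The set $\Sigma$ can be chosen so that $H^1_{\cN^\perp}(\G_{\Q,\Sigma},M^*)=0$.
\end{Proposition}

\begin{proof}
It suffices to show that a nonzero dual Selmer group can be made smaller by adding one prime. Let $\xi\neq0$ be a dual Selmer class and let $z$ be as in Lemma \ref{detect}. Represent both by cocycles which vanish at $c$.

The $\F$-span of $z(\G_L)$ is a nonzero submodule of $M$. By Lemma \ref{structure}(1), the $H$-coordinate of $z$ is a nonzero homomorphism on $\G_L$. By Lemma \ref{dualres} with $K'=L$, the annihilator of $\xi(\G_L)$ is a proper submodule of $M$. By Lemma \ref{structure}(1) again, it omits some $X\in\{E,F\}$. A group is not the union of two proper subgroups, so there is $g\in\G_L$ such that $z(g)$ has nonzero $H$-coordinate and $\xi(g)(X)\neq0$.

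Choose $q\notin\Sigma$ with Frobenius $gc$ in the extension of $L$ cut out by $z$ and $\xi$. Then $q\equiv-1\pmod{p^{n+1}}$ and $\rho_1(\sigma_q)=\op{diag}(-1,1)$. So $\rho_1$ is good at $q$ for both types $\pm$, with $u_q=1$. Take the type for which $\cN_q=H^1(\G_q,\F X)$. The lines $\F E$, $\F H$ and $\F F$ are $\G_q$-stable, and we have $z(\sigma_q)=z(g)$ and $\xi(\sigma_q)=\xi(g)$. It follows that $z|_{\G_q}$ spans
\[H^1_{\op{nr}}(\G_q,M)\simeq M/(c-1)M\simeq\F H.\]
It also follows that the component of $\xi$ in $H^1(\G_q,(\F X)^*)=\op{Hom}(\G_q,\F)$ is nonzero, that is, $\xi|_{\G_q}\notin\cN_q^\perp$.

Let $\xi'$ be a dual Selmer class for $\Sigma\cup\{q\}$. The sum of the pairings $\langle z,\xi'\rangle_v$ is zero, and so is each term with $v\in\Sigma$. Hence $\langle z,\xi'\rangle_q=0$, which says that $\xi'$ is unramified at $q$. The new dual Selmer group is therefore contained in the old one, and it does not contain $\xi$.
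\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Take $\Sigma$ as in Proposition \ref{kill}. Suppose that $\rho_m:\G_{\Q,\Sigma}\to\cG_m$ lifts $\rho_1$ and that $\rho_m|_{\G_v}\in\cC_v$ for all $v\in\Sigma$. By Lemma \ref{local}(1), each $\rho_m|_{\G_v}$ has a lift $\varrho_v\in\cC_v$ to $\cG_{m+1}$. The global obstruction is thus locally trivial, and by Fact \ref{PT}(2) there is a lift $\rho':\G_{\Q,\Sigma}\to\cG_{m+1}$ of $\rho_m$. Write $\varrho_v=(1+p^mz_v)\rho'|_{\G_v}$. By Fact \ref{PT}(1) there is a global cocycle $z$ such that the class of $z|_{\G_v}-z_v$ lies in $\cN_v$ for all $v\in\Sigma$. By Lemma \ref{local}(1), the restrictions of $\rho_{m+1}=(1+p^mz)\rho'$ again lie in the sets $\cC_v$.

Let $\rho:\G_{\Q,\Sigma}\to R^\times$ be the limit of the $\rho_m$. It lifts $\varrho_\kappa$ and has determinant $\psi$, which gives (1). The elements $u\in u_p+pJ$ for which $u^{-1}\rho_mu$ is standard on $\G_p$ form a decreasing sequence of nonempty compact sets, and an element of their intersection gives (3).

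Suppose that $\rho$ preserved a line in $W[1/p]^2$. The nilpotent matrices with image in that line would form a $\G_\Q$-stable line on which $c$ acts by $-1$. Intersecting it with $J$ and reducing modulo $pJ$, we would obtain a stable line in $M$ not containing $H$. This contradicts Lemma \ref{structure}(1), and proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho_T$ be the representation of Theorem \ref{lift}, acting on $T=W^2$. The congruence on $k$ implies $k\geq2$, so by Fact \ref{modular}, $\rho_T$ arises from a $p$-ordinary newform of weight $k$. By Theorem \ref{lift}(3), $T^+$ is spanned by the first column of an element of $R^\times$. Hence $T^+/p^n=(W/p^n)e_1$. This submodule is stable under $\G_\Q$, which acts on it by the odd character $\psi$. So $T$ is residually aligned, and Theorem \ref{mubound} gives $\mu\geq n=N+1$.
\end{proof}

\begin{Remark}
The hypothesis $\varphi^2\neq1$ was not used, and it was enough for $p$ to be odd.
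\end{Remark}

\section{An example}\label{s6}

\begin{Example}
The congruence on $k$ cannot be weakened in Theorem \ref{lift}. Take $p=5$ and $\varphi=\bar\chi\epsilon$, where $\epsilon$ is the quadratic character of $\Q(\sqrt2)$. The element $(5+2\sqrt2)/(5-2\sqrt2)$ has norm $1$ and valuation $\pm1$ at the two primes above $17$. Its Kummer class therefore defines a class $\beta\in H^1(\G_\Q,\F_5(\varphi))$ which is ramified at $17$. Since $5$ is inert in $\Q(\sqrt2)$ and $\varphi$ is ramified at $2$ and $5$, the resulting $\bar\rho$ satisfies the hypotheses of Theorem \ref{main}. The primes $2$ and $5$ have type $0$, and $17$ has type $+$.

Suppose that $\bar\rho$ has a lift modulo $5^n$ of the form $\smtx{\chi^{k-1}\epsilon}{*}{0}{1}$. For a generator $\tau$ of tame inertia at $17$, the relation $\sigma_{17}\tau\sigma_{17}^{-1}=\tau^{17}$ gives $17^{k-1}\equiv17\pmod{5^n}$. As $17$ is a primitive root modulo $25$, this means that $k\equiv2\pmod{4\cdot5^{n-1}}$, which is the hypothesis of Theorem \ref{lift}.
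\end{Example}

\end{document}
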